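\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, tikz-cd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bal}{\boldsymbol{\mathit{ba}\ell}}
\newcommand{\ubal}{\boldsymbol{\mathit{uba}\ell}}
\newcommand{\mbal}{\boldsymbol{\mathit{mba}\ell}}
\newcommand{\mubal}{\boldsymbol{\mathit{muba}\ell}}
\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\KHF}{\mathsf{KHF}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Algu}{\mathsf{Alg}^u}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
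\newcommand{\RR}{\mathbb{R}}

\title[Gelfand duality for Vietoris coalgebras]{A short proof of Gelfand duality for Vietoris coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54B20; 54C30; 06F25; 06E25; 03B45}
\keywords{Vietoris space, coalgebra, bounded archimedean $\ell$-algebra, modal operator, Gelfand duality}

\begin{document}

\begin{abstract}
Bezhanishvili, Carai, and Morandi lifted Gelfand duality to a dual adjunction between the algebras for an endofunctor $\cH$ on bounded archimedean $\ell$-algebras and the coalgebras for the Vietoris endofunctor $\cV$ on compact Hausdorff spaces. On uniformly complete algebras it is a dual equivalence. We give a short proof of this theorem. One compactness argument shows that a real-valued map satisfying the modal axioms is given by taking minima over a closed set. One computation then shows that the bijection of hom-sets in Gelfand duality matches algebra morphisms with coalgebra morphisms. The proof also shows that one of the five modal axioms is redundant.
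\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

The duality between modal algebras and descriptive frames, due to J\'onsson and Tarski \cite{JT51}, Esakia \cite{Esa74}, and Goldblatt \cite{Gol76}, can be read as a statement about two endofunctors. Descriptive frames are the coalgebras for the Vietoris endofunctor on Stone spaces, modal algebras are the algebras for an endofunctor on boolean algebras, and Stone duality carries one endofunctor to the other \cite{Abr88,KKV04}.

Bezhanishvili, Carai, and Morandi \cite{BCM22b} did the same for the category $\KHaus$ of compact Hausdorff spaces. Here boolean algebras give way to the category $\bal$ of bounded archimedean $\ell$-algebras, whose uniformly complete objects form a subcategory $\ubal$ dual to $\KHaus$. They presented an endofunctor $\cH$ on $\bal$ by generators and relations, and proved that $\Alg(\cH)$ is dually adjoint to the category $\Coalg(\cV)$ of Vietoris coalgebras. They also proved that the adjunction restricts to a dual equivalence between $\Coalg(\cV)$ and $\Alg(\cH^u)$, where $\cH^u:\ubal\to\ubal$ is $\cH$ followed by uniform completion. This recovers their earlier duality \cite{BCM22a} for the category $\mbal$ of objects of $\bal$ with a modal operator.

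The proof in \cite{BCM22b} has two parts. The first identifies the Yosida space of $\cH(A)$ with the Vietoris space of the Yosida space $Y_A$ of $A$. It depends on the argument for \cite[Prop.~4.8]{BCM22a}, which works with closures of cozero sets, applies a divisibility theorem in $C(Y_A)$, and returns to $A$ by uniform approximation. The second part constructs the two functors, the unit, and the counit by four separate diagram chases.

Our aim is to shorten both parts. In place of the first, we observe that if $\mu:A\to\RR$ satisfies the modal axioms and $\mu(0)=0$, then each level set of $\mu$ is closed under meets and contains a ray in every direction $c-\mu(c)$. The meets let us find a point of $Y_A$ by compactness, and the rays force this point into the closed set that represents $\mu$ (Lemma~\ref{lem: key}). The argument never leaves $A$, and it needs no auxiliary functions or approximation. In place of the second part, we check that a morphism $A\to C(X)$ preserves the modal operator exactly when the corresponding map $X\to Y_A$ is a coalgebra morphism (Lemma~\ref{lem: transpose}). Functoriality and the adjunction both follow from this equivalence. Apart from the definition of $\cH$, we assume only Gelfand duality and the fact that $\cV$ is an endofunctor on $\KHaus$. No result of \cite{BCM22a,BCM22b} is used.

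The idea of describing closed sets by functionals is older than these papers. For the full ring $C(X)$, and with other axioms, it appears in the work of Shapiro \cite{Sha92} and Radul \cite{Rad97}. The closest statement to our Theorem~\ref{thm: representation} is Radul's, which Alkins and Valov \cite[Thms.~2.9 and~3.1]{AV11} extended to Tychonoff spaces. Their proof goes through supports of functionals, an inf-sup formula, and families of Urysohn functions. Related representations were obtained by Hofmann and Nora \cite{HN18} for compact ordered spaces, and by Goubault-Larrecq \cite{GL17} for sober spaces by means of the Hofmann-Mislove theorem. Abbadini and Di~Liberti \cite{AD23} describe the dual of $\Coalg(\cV)$ in a different way, as an infinitary variety.

The tools below are also classical. Combining finite meets with compactness is the method of the lattice version of the Stone-Weierstrass theorem \cite{Kak41}, and it is used in \cite[Lem.~2.6]{AV11} and \cite[Lem.~4.7]{BCM22a}. The closed set in Lemma~\ref{lem: key} is the zero set of the density of $\mu$ in the sense of idempotent analysis \cite{KM97}. Lifting an adjunction to algebras for endofunctors is a standard pattern; see \cite{HJ98,KKV04}. What we contribute is a short, direct argument that applies to every $A\in\bal$, complete or not.

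Section~\ref{sec: prelim} fixes notation and recalls the definition of $\cH$. Section~\ref{sec: modal maps} contains the compactness argument. In Section~\ref{sec: mbal} we pass from $\cH$-algebras to modal operators, and in Section~\ref{sec: main} we prove the main theorem. Section~\ref{sec: consequences} collects some consequences.

\section{Preliminaries} \label{sec: prelim}

We follow the terminology of \cite{BCM22b}. Numbered references to \cite{BCM22a,BCM22b} are to their arXiv versions.

\subsection{Gelfand duality}

The objects of $\bal$ are the commutative unital lattice-ordered $\RR$-algebras that are archimedean and have $1$ as a strong order unit. The morphisms are the unital algebra homomorphisms that preserve the lattice operations. We write $r$ for $r\cdot 1$, and put $a^+=a\vee 0$, $|a|=a\vee(-a)$, and $\|a\|=\inf\{r\ge 0 \mid |a|\le r\}$. The algebras that are complete in this norm form the full subcategory $\ubal$.

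The \emph{Yosida space} $Y_A$ of $A\in\bal$ consists of the maximal $\ell$-ideals of $A$. Its closed sets are the sets $\{y\mid I\subseteq y\}$, with $I$ an $\ell$-ideal. For $a\in A$ and $y\in Y_A$, let $a(y)$ be the unique real number $r$ with $a-r\in y$. There are contravariant functors $\cY:\bal\to\KHaus$ and $\cC:\KHaus\to\ubal$, given by $\cY(A)=Y_A$, $\cY(\gamma)=\gamma^{-1}$, $\cC(X)=C(X)$, and $\cC(\varphi)(f)=f\circ\varphi$. We use Gelfand duality in the following form (see \cite[Sec.~3]{BMO13}).

\begin{theorem} \label{thm: Gelfand}
Let $A\in\bal$ and $X\in\KHaus$.
\begin{enumerate}
\item The equation $\gamma(a)(x)=a(\varphi(x))$ defines a bijection, natural in $A$ and $X$, between $\bal$-morphisms $\gamma:A\to C(X)$ and continuous maps $\varphi:X\to Y_A$.
\item The map $\varepsilon_X:X\to Y_{C(X)}$ corresponding to $1_{C(X)}$ is a homeomorphism.
\item The morphism $\zeta_A:A\to C(Y_A)$ corresponding to $1_{Y_A}$ is an isometric embedding, and it is an isomorphism iff $A\in\ubal$. Each morphism from $A$ to an object of $\ubal$ factors uniquely through $\zeta_A$.
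\end{enumerate}
\end{theorem}

We call $\gamma$ and $\varphi$ in (1) \emph{transposes} of each other, and we regard $A$ as an $\ell$-subalgebra of $C(Y_A)$ via $\zeta_A$. In particular, the order of $A$ is pointwise.

\subsection{The Vietoris endofunctor}

For $X\in\KHaus$, let $\cV(X)$ be the set of all closed subsets of $X$, including $\varnothing$, with the topology generated by the sets
\[
\Box_U=\{F\mid F\subseteq U\}\quad\text{and}\quad\Diamond_U=\{F\mid F\cap U\ne\varnothing\}\qquad(U\subseteq X\text{ open}).
\]
This space is compact Hausdorff, and $\cV(\varphi)(F)=\varphi[F]$ makes $\cV$ an endofunctor on $\KHaus$ (see \cite[Sec.~III.4]{Joh82}). The objects of $\Coalg(\cV)$ are the pairs $(X,\sigma)$ with $\sigma:X\to\cV(X)$ continuous. A morphism $(X,\sigma)\to(X',\sigma')$ is a continuous map $\varphi:X\to X'$ such that $\sigma'(\varphi(x))=\varphi[\sigma(x)]$ for all $x\in X$.

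\subsection{Modal maps and the endofunctor $\cH$}

The following axioms are those of \cite[Def.~3.10]{BCM22a}, except that we allow the domain and codomain to differ.

\begin{definition}
Let $A,B\in\bal$. A map $\mu:A\to B$ is \emph{modal} if, for all $a,b\in A$ and $r\in\RR$,
\begin{enumerate}
\item[(M1)] $\mu(a\wedge b)=\mu(a)\wedge\mu(b)$;
\item[(M2)] $\mu(r)=r+(1-r)\mu(0)$;
\item[(M3)] $\mu(a^+)=\mu(a)^+$;
\item[(M4)] $\mu(a+r)=\mu(a)+\mu(r)-\mu(0)$;
\item[(M5)] $\mu(ra)=\mu(r)\mu(a)$ when $r\ge0$.
\end{enumerate}
The category $\mbal$ consists of the pairs $(A,\Box)$ with $\Box:A\to A$ modal, and the $\bal$-morphisms that commute with $\Box$. Requiring $A\in\ubal$ gives the full subcategory $\mubal$.
\end{definition}

A modal map remains modal when composed on either side with a $\bal$-morphism. A map into $C(X)$ is modal iff it is modal after evaluation at each point of $X$.

We recall the definition of $\cH(A)$ from \cite[Def.~3.2]{BCM22b}. Put $w_A(a)=\max\{\|a\|,1\}$. By \cite[Thm.~3.9]{BCM21}, there is a map $f_A$ from $A$ to an algebra $L(A)\in\bal$ that is universal among the maps $\mu:A\to B$, with $B\in\bal$, satisfying $\|\mu(a)\|\le w_A(a)$. Then $\cH(A)$ is the quotient of $L(A)$ by the least $\ell$-ideal that has an archimedean quotient and imposes (M1)--(M5) on $f_A$. The class of $f_A(a)$ is denoted by $\Box_a$. Since the kernel of a $\bal$-morphism has an archimedean quotient, the definition gives the following universal property, which is all that we will use.
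\begin{enumerate}
\item[(U)] The map $a\mapsto\Box_a$ is modal. If $\mu:A\to B$ is modal and $\|\mu(a)\|\le w_A(a)$ for all $a$, then there is a unique $\bal$-morphism $\alpha:\cH(A)\to B$ with $\alpha(\Box_a)=\mu(a)$ for all $a$.
\end{enumerate}
On morphisms, $\cH$ is determined by $\cH(\gamma)(\Box_a)=\Box_{\gamma(a)}$.

The objects of $\Alg(\cH)$ are the pairs $(A,\alpha)$ with $\alpha:\cH(A)\to A$ a $\bal$-morphism. A morphism $(A,\alpha)\to(A',\alpha')$ is a $\bal$-morphism $\gamma:A\to A'$ with $\gamma\circ\alpha=\alpha'\circ\cH(\gamma)$. The pairs with $A\in\ubal$ form the full subcategory $\Algu(\cH)$. Finally, $\cH^u$ is the endofunctor $\cC\cY\cH$ on $\ubal$, and $\Alg(\cH^u)$ is defined in the same way as $\Alg(\cH)$.

\section{Modal maps and the Vietoris space} \label{sec: modal maps}

In this section we determine the real-valued modal maps on $A\in\bal$. For $X\in\KHaus$, $F\in\cV(X)$, and $f\in C(X)$, put
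\[
m_F(f)=\begin{cases}\min f[F]&\text{if }F\ne\varnothing,\\ 1&\text{if }F=\varnothing.\end{cases}
\]
If $\varphi:X\to X'$ is continuous and $f\in C(X')$, then clearly
\begin{equation} \label{eqn: image}
m_{\varphi[F]}(f)=m_F(f\circ\varphi).
\end{equation}

\begin{lemma} \label{lem: m}
Let $X\in\KHaus$. The map $m_F:C(X)\to\RR$ is modal for each $F\in\cV(X)$, and the map $F\mapsto m_F(f)$ is continuous for each $f\in C(X)$.
\end{lemma}

\begin{proof}
The constant map $m_\varnothing=1$ satisfies (M1)--(M5). If $F\ne\varnothing$, then $m_F$ preserves binary meets, and $m_F(u\circ f)=u(m_F(f))$ for each continuous nondecreasing $u:\RR\to\RR$. Taking for $u$ a constant, $t\mapsto t^+$, $t\mapsto t+r$, and $t\mapsto rt$ with $r\ge0$ gives (M2)--(M5).

The set $\{\varnothing\}=\Box_\varnothing$ and its complement $\Diamond_X$ are open. For $F\ne\varnothing$, we have $m_F(f)>r$ iff $F\in\Box_{\{f>r\}}$, and $m_F(f)<r$ iff $F\in\Diamond_{\{f<r\}}$. This gives continuity.
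\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem: key}
Let $A\in\bal$. Suppose that $\mu:A\to\RR$ preserves binary meets and that $\mu(ta+s)=t\mu(a)+s$ for all $a\in A$, $t\ge0$, and $s\in\RR$. Then the closed set
\[
F=\{y\in Y_A\mid \mu(c)\le c(y)\text{ for all }c\in A\}
\]
is nonempty, and $\mu=m_F$ on $A$.
\end{lemma}

\begin{proof}
Let $a\in A$ and $r>\mu(a)$. It is enough to find $y\in F$ with $a(y)\le r$, for then $F\ne\varnothing$ and $\mu(a)\le m_F(a)\le r$ for every such $r$.

The level set $S=\{b\in A\mid\mu(b)=r\}$ contains the constant $r$ and is closed under binary meets. Therefore, the closed sets
\[
K_b=\{y\in Y_A\mid a(y)\le b(y)\}\qquad(b\in S)
\]
form a nonempty family closed under binary intersections. None of them is empty, since $K_b=\varnothing$ would give $b\le a$, and so $r=\mu(b)=\mu(a\wedge b)\le\mu(a)$. By compactness, they have a common point $y$. For each $c\in A$ and $t\ge0$, the element $r+t(c-\mu(c))$ lies in $S$, so
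\[
a(y)\le r+t\bigl(c(y)-\mu(c)\bigr).
\]
Setting $t=0$ gives $a(y)\le r$. Letting $t\to\infty$ gives $\mu(c)\le c(y)$, so $y\in F$.
\end{proof}

\begin{theorem} \label{thm: representation}
For $A\in\bal$, the assignment $F\mapsto m_F|_A$ is a homeomorphism from $\cV(Y_A)$ onto the subspace of $\RR^A$ consisting of the modal maps $A\to\RR$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: m}, the assignment is well defined and continuous. Since $\cV(Y_A)$ is compact and $\RR^A$ is Hausdorff, it remains to show that it is a bijection.

Let $\mu:A\to\RR$ be modal. Putting $r=0$ in (M5) gives $\mu(0)=\mu(0)\mu(a)$ for all $a$. If $\mu(0)\ne0$, it follows that $\mu=1=m_\varnothing$. If $\mu(0)=0$, then $\mu(r)=r$ by (M2), so $\mu(ta+s)=t\mu(a)+s$ for $t\ge0$ by (M4) and (M5), and Lemma~\ref{lem: key} applies. Thus, the assignment is onto.

It is 1-1 because $F$ can be recovered from $m_F|_A$:
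\begin{equation} \label{eqn: recover}
y\in F\quad\text{iff}\quad m_F(a)=0\text{ for all }a\in A\text{ with }a\ge0\text{ and }a(y)=0.
\end{equation}
The forward implication is clear. If $y\notin F$, then by the definition of the topology on $Y_A$, some $c\in A$ vanishes on $F$ but not at $y$. We may scale $c$ so that $c(y)=1$. Then $a=|1-c|$ satisfies $a\ge0$, $a(y)=0$, and $m_F(a)=1$.
\end{proof}

\begin{corollary} \label{cor: sigma}
If $\mu:A\to B$ is modal, then there is a unique continuous map $\sigma_\mu:Y_B\to\cV(Y_A)$ such that
\[
\mu(a)(y)=m_{\sigma_\mu(y)}(a)\qquad\text{for all }a\in A\text{ and }y\in Y_B.
\]
In particular, $\|\mu(a)\|\le w_A(a)$ for all $a\in A$.
\end{corollary}

\begin{proof}
The map $a\mapsto\mu(a)(y)$ is modal, and as a point of $\RR^A$ it depends continuously on $y$. Now apply Theorem~\ref{thm: representation}. The bound holds because $|m_F(a)|\le w_A(a)$ for every $F$.
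\end{proof}

\section{$\Alg(\cH)$ and $\mbal$} \label{sec: mbal}

By Corollary~\ref{cor: sigma}, the norm condition in (U) holds automatically, so we have:

\begin{lemma} \label{lem: universal}
For $A,B\in\bal$, the equation $\mu(a)=\alpha(\Box_a)$ defines a bijection between $\bal$-morphisms $\alpha:\cH(A)\to B$ and modal maps $\mu:A\to B$.
\end{lemma}

\begin{theorem} \label{thm: isomorphisms}
There are isomorphisms of categories
\[
\Alg(\cH)\cong\mbal\quad\text{and}\quad\Alg(\cH^u)\cong\Algu(\cH)\cong\mubal
\]
that leave the underlying algebras and morphisms unchanged.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: universal}, the morphisms $\alpha:\cH(A)\to A$ correspond to the modal maps $\Box:A\to A$, where $\Box a=\alpha(\Box_a)$. For a $\bal$-morphism $\gamma:A\to A'$, the same lemma shows that $\gamma\circ\alpha=\alpha'\circ\cH(\gamma)$ iff the two sides agree on every $\Box_a$, that is, iff $\gamma(\Box a)=\Box'\gamma(a)$ for all $a$. Thus, $\Alg(\cH)\cong\mbal$ and $\Algu(\cH)\cong\mubal$.

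For $A\in\ubal$, Theorem~\ref{thm: Gelfand}(3) shows that the morphisms $\beta:\cH^u(A)\to A$ correspond to the morphisms $\alpha:\cH(A)\to A$, where $\alpha=\beta\circ\zeta_{\cH(A)}$. For $\gamma:A\to A'$ in $\ubal$, it also shows that $\gamma\circ\beta=\beta'\circ\cH^u(\gamma)$ iff the two sides agree after composing with $\zeta_{\cH(A)}$. By the naturality of $\zeta$, this says that $\gamma\circ\alpha=\alpha'\circ\cH(\gamma)$. Thus, $\Alg(\cH^u)\cong\Algu(\cH)$.
\end{proof}

From now on we identify $\Alg(\cH)$ with $\mbal$.

\section{$\Alg(\cH)$ and $\Coalg(\cV)$} \label{sec: main}

We first define the two functors on objects.

\begin{definition} \label{def: functors}
\leavevmode
\begin{enumerate}
\item For $(A,\Box)\in\Alg(\cH)$, let $\cF(A,\Box)=(Y_A,\sigma_\Box)$, where $\sigma_\Box$ is the continuous map provided by Corollary~\ref{cor: sigma}. Thus, $(\Box a)(y)=m_{\sigma_\Box(y)}(a)$.
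\item For $(X,\sigma)\in\Coalg(\cV)$, let $\cG(X,\sigma)=(C(X),\Box_\sigma)$, where $(\Box_\sigma f)(x)=m_{\sigma(x)}(f)$. By Lemma~\ref{lem: m}, $\Box_\sigma f$ is continuous and $\Box_\sigma$ is modal.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem: transpose}
Let $(A,\Box)\in\Alg(\cH)$ and $(X,\sigma)\in\Coalg(\cV)$, and let $\gamma:A\to C(X)$ and $\varphi:X\to Y_A$ be transposes. Then $\gamma$ is a morphism $(A,\Box)\to\cG(X,\sigma)$ iff $\varphi$ is a morphism $(X,\sigma)\to\cF(A,\Box)$.
\end{lemma}

\begin{proof}
Let $a\in A$ and $x\in X$. Since $\gamma(a)=a\circ\varphi$, Equation~\eqref{eqn: image} and Definition~\ref{def: functors} give
\begin{align*}
\gamma(\Box a)(x)&=(\Box a)(\varphi(x))=m_{\sigma_\Box(\varphi(x))}(a),\\
(\Box_\sigma\gamma(a))(x)&=m_{\sigma(x)}(a\circ\varphi)=m_{\varphi[\sigma(x)]}(a).
\end{align*}
By Theorem~\ref{thm: representation}, these agree for all $a$ iff $\sigma_\Box(\varphi(x))=\varphi[\sigma(x)]$.
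\end{proof}

We can now prove the main theorem of \cite{BCM22b}, which appears there as Theorem~6.7, Corollary~6.9, and Proposition~6.12.

\begin{theorem} \label{thm: main}
Let $\cF$ and $\cG$ act on morphisms as $\cY$ and $\cC$, respectively.
\begin{enumerate}
\item $\cF$ and $\cG$ are contravariant functors forming a dual adjunction between $\Alg(\cH)$ and $\Coalg(\cV)$, with units $\zeta$ and $\varepsilon$.
\item This adjunction restricts to a dual equivalence between $\Algu(\cH)$ and $\Coalg(\cV)$. Hence, $\Alg(\cH^u)$ is dually equivalent to $\Coalg(\cV)$.
\item $\Algu(\cH)$ is reflective in $\Alg(\cH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\zeta_A$ and $\varepsilon_X$ are transposes of identity maps, Lemma~\ref{lem: transpose} shows that they are morphisms
\[
\zeta_A:(A,\Box)\to\cG\cF(A,\Box)\quad\text{and}\quad\varepsilon_X:(X,\sigma)\to\cF\cG(X,\sigma).
\]
If $\gamma:(A,\Box)\to(A',\Box')$ is a morphism, then so is $\zeta_{A'}\circ\gamma$, and hence so is its transpose $\cY(\gamma)$. If $\varphi:(X,\sigma)\to(X',\sigma')$ is a morphism, then so is $\varepsilon_{X'}\circ\varphi$, and hence so is its transpose $\cC(\varphi)$. Thus, $\cF$ and $\cG$ are functors. By Lemma~\ref{lem: transpose} again, the natural bijection of Theorem~\ref{thm: Gelfand}(1) restricts to a natural bijection
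\[
\hom_{\Alg(\cH)}\bigl((A,\Box),\cG(X,\sigma)\bigr)\cong\hom_{\Coalg(\cV)}\bigl((X,\sigma),\cF(A,\Box)\bigr).
\]

(2) A morphism of algebras or coalgebras is invertible as soon as it is invertible in $\bal$ or $\KHaus$. Therefore, $\varepsilon_X$ is always an isomorphism, and $\zeta_A$ is an isomorphism when $A\in\ubal$. Since $\cG$ takes values in $\Algu(\cH)$, we obtain the dual equivalence. The last claim follows from Theorem~\ref{thm: isomorphisms}.

(3) By (2), $\cG$ is full and faithful with essential image $\Algu(\cH)$. So (1) shows that $\cG\cF$ is a reflector onto this subcategory.
\end{proof}

The following diagram summarizes the result.
\[
\begin{tikzcd}[column sep=3pc]
\mbal \arrow[r, leftrightarrow, "\cong"] & \Alg(\cH) \arrow[r, shift left=.5ex, "\cF"] & \Coalg(\cV) \arrow[l, shift left=.5ex, "\cG"] \arrow[d, leftrightarrow, "\text{dual equivalence}"] \\
\mubal \arrow[u, hookrightarrow] \arrow[r, leftrightarrow, "\cong"] & \Algu(\cH) \arrow[u, hookrightarrow] \arrow[r, leftrightarrow, "\cong"] & \Alg(\cH^u)
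\end{tikzcd}
\]

\section{Some consequences} \label{sec: consequences}

The proof of the main theorem is now complete. In this section we recover some further results of \cite{BCM22a,BCM22b} and shorten the list of modal axioms.

\subsection{$\cH$ and the Vietoris endofunctor}

We did not need the Yosida space of $\cH(A)$, but its description \cite[Thm.~5.8]{BCM22b} is now immediate.

\begin{proposition}
There is a homeomorphism $\theta_A:\cV(Y_A)\to Y_{\cH(A)}$, natural in $A\in\bal$, such that $\Box_a(\theta_A(F))=m_F(a)$.
\end{proposition}

\begin{proof}
Let $g_A(a)(F)=m_F(a)$. By Lemma~\ref{lem: m}, $g_A:A\to C(\cV(Y_A))$ is modal, so there is a morphism $\eta_A:\cH(A)\to C(\cV(Y_A))$ with $\eta_A(\Box_a)=g_A(a)$. Let $\theta_A$ be its transpose. The points of $Y_{\cH(A)}$ correspond to the morphisms $\cH(A)\to\RR$, and hence, by Lemma~\ref{lem: universal}, to the modal maps $A\to\RR$. Under this correspondence $\theta_A(F)$ becomes $m_F|_A$. By Theorem~\ref{thm: representation}, $\theta_A$ is a continuous bijection, and so a homeomorphism. Naturality follows from Equation~\eqref{eqn: image}.
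\end{proof}

\begin{remark}
In \cite[Sec.~6]{BCM22b}, the coalgebra assigned to $(A,\alpha)$ has structure map $\theta_A^{-1}\circ\cY(\alpha)$, and the algebra assigned to $(X,\sigma)$ has structure map $\cC(\sigma)\circ\cC\cV(\varepsilon_X)\circ\eta_{C(X)}$. Evaluating on the generators $\Box_a$ yields the two formulas of Definition~\ref{def: functors}. Thus, our $\cF$ and $\cG$ are the functors of that paper.
\end{remark}

\begin{remark}
One can define $\cH$ without free objects. Let $H$ be the unital $\ell$-subalgebra of $C(\cV(Y_A))$ generated by $g_A[A]$. If $\mu:A\to B$ is modal, then $\cC(\sigma_\mu)$ sends $g_A(a)$ to $\mu(a)\in B$, so it restricts to a morphism $H\to B$. This is the only morphism with these values on the generators. Therefore, $H$ satisfies (U) with $\Box_a=g_A(a)$.
\end{remark}

\subsection{$\mbal$ and $\KHF$}

Setting $R[x]=\sigma(x)$ identifies $\Coalg(\cV)$ with the category $\KHF$ of compact Hausdorff spaces with a continuous relation and continuous bounded morphisms \cite[Thm.~2.16]{BBH15}. So Theorems~\ref{thm: isomorphisms} and~\ref{thm: main} give the main result of \cite{BCM22a}.

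\begin{corollary}
The categories $\mbal$ and $\KHF$ are dually adjoint, and $\mubal$ is dually equivalent to $\KHF$.
\end{corollary}

By \eqref{eqn: recover}, $y\in\sigma_\Box(x)$ iff $0\le a\in y$ implies $\Box a\in x$. This is the definition of the relation $R_\Box$ used in \cite{BCM22a}.

\subsection{The serial case}

Let $\cV^*(X)=\cV(X)\setminus\{\varnothing\}$. Since $m_F(0)=0$ iff $F\ne\varnothing$, the map $\sigma_\Box$ takes values in $\cV^*(Y_A)$ iff $\Box0=0$, and $\Box_\sigma0=0$ iff $\sigma$ takes values in $\cV^*(X)$. Restricting Theorem~\ref{thm: main} gives the following (cf.\ \cite[Sec.~8]{BCM22b}).

\begin{corollary}
The full subcategory of $\mbal$ defined by $\Box0=0$ is dually adjoint to $\Coalg(\cV^*)$, and its uniformly complete part is dually equivalent to $\Coalg(\cV^*)$.
\end{corollary}

\subsection{A redundant axiom}

\begin{corollary}
Axiom \textup{(M3)} follows from \textup{(M1)}, \textup{(M2)}, \textup{(M4)}, and \textup{(M5)}.
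\end{corollary}

\begin{proof}
Suppose that $\mu:A\to B$ satisfies these four axioms, and let $y\in Y_B$. The proof of surjectivity in Theorem~\ref{thm: representation} does not use (M3), so $a\mapsto\mu(a)(y)$ equals $m_F|_A$ for some $F$. By Lemma~\ref{lem: m}, $\mu(a^+)(y)=\mu(a)^+(y)$. As $y$ is arbitrary, $\mu(a^+)=\mu(a)^+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD23}
M.~Abbadini and I.~Di~Liberti, \emph{Duality for coalgebras for Vietoris and monadicity}, arXiv:2302.09529.

\bibitem{Abr88}
S.~Abramsky, \emph{A Cook's tour of the finitary non-well-founded sets}, lecture, 1988; arXiv:1111.7148.

\bibitem{AV11}
R.~Alkins and V.~Valov, \emph{Functional extenders and set-valued retractions}, arXiv:1105.4122.

\bibitem{BBH15}
G.~Bezhanishvili, N.~Bezhanishvili, and J.~Harding, \emph{Modal compact Hausdorff spaces}, J. Logic Comput. \textbf{25} (2015), 1--35.

\bibitem{BCM21}
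G.~Bezhanishvili, L.~Carai, and P.~J.~Morandi, \emph{Free bounded archimedean $\ell$-algebras}, Appl. Categ. Structures \textbf{29} (2021), 879--888.

\bibitem{BCM22a}
G.~Bezhanishvili, L.~Carai, and P.~J.~Morandi, \emph{Modal operators on rings of continuous functions}, J. Symb. Log. \textbf{87} (2022), 1322--1348; arXiv:1909.06912.

\bibitem{BCM22b}
G.~Bezhanishvili, L.~Carai, and P.~J.~Morandi, \emph{The Vietoris functor and modal operators on rings of continuous functions}, Ann. Pure Appl. Logic \textbf{173} (2022), no.~1, 103029; arXiv:2010.16352.

\bibitem{BMO13}
G.~Bezhanishvili, P.~J.~Morandi, and B.~Olberding, \emph{Bounded Archimedean $\ell$-algebras and Gelfand-Neumark-Stone duality}, Theory Appl. Categ. \textbf{28} (2013), 435--475.

\bibitem{Esa74}
L.~L.~Esakia, \emph{Topological Kripke models}, Soviet Math. Dokl. \textbf{15} (1974), 147--151.

\bibitem{Gol76}
R.~I.~Goldblatt, \emph{Metamathematics of modal logic}, Rep. Math. Logic \textbf{6} (1976), 41--77.

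\bibitem{GL17}
J.~Goubault-Larrecq, \emph{Complete quasi-metrics for hyperspaces, continuous valuations, and previsions}, arXiv:1707.03784.

\bibitem{HJ98}
C.~Hermida and B.~Jacobs, \emph{Structural induction and coinduction in a fibrational setting}, Inform. and Comput. \textbf{145} (1998), 107--152.

\bibitem{HN18}
D.~Hofmann and P.~Nora, \emph{Enriched Stone-type dualities}, Adv. Math. \textbf{330} (2018), 307--360; arXiv:1605.00081.

\bibitem{Joh82}
P.~T.~Johnstone, \emph{Stone spaces}, Cambridge University Press, 1982.

\bibitem{JT51}
B.~J\'onsson and A.~Tarski, \emph{Boolean algebras with operators. I}, Amer. J. Math. \textbf{73} (1951), 891--939.

\bibitem{Kak41}
S.~Kakutani, \emph{Concrete representation of abstract $(M)$-spaces}, Ann. of Math. (2) \textbf{42} (1941), 994--1024.

\bibitem{KM97}
V.~N.~Kolokoltsov and V.~P.~Maslov, \emph{Idempotent analysis and its applications}, Kluwer, 1997.

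\bibitem{KKV04}
C.~Kupke, A.~Kurz, and Y.~Venema, \emph{Stone coalgebras}, Theoret. Comput. Sci. \textbf{327} (2004), 109--134.

\bibitem{Rad97}
T.~Radul, \emph{A functional representation of the hyperspace monad}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 165--168.

\bibitem{Sha92}
L.~B.~Shapiro, \emph{On function extension operators and normal functors} (Russian), Vestnik Moskov. Univ. Ser.~I Mat. Mekh. (1992), no.~1, 35--42.

\end{thebibliography}

\end{document}
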